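# A SHORT PROOF THAT COMPLEX LINES THROUGH TWO POINTS TEST HOLOMORPHIC EXTENDIBILITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $B$ be the open unit ball in $\mathbb C^2$. Globevnik described pairs of points $a,b$ such that a function in $C^\infty(bB)$ extends holomorphically through $B$ as soon as it does so along the complex lines through $a$ and through $b$. We give a short proof of his theorem which treats all positions of the points at once. The CR geometry in the known proof is replaced by an algebraic identity and the Weierstrass approximation theorem.

## 1. Introduction and the main result

Throughout, $\Delta\subset\mathbb C$ and $B\subset\mathbb C^2$ are the open unit disc and ball. Points of $\mathbb C^2$ are written $Z=(z,w)$ with $z=x+iy$, and $\langle\cdot|\cdot\rangle$ is the Hermitian product. A function $f\in C(bB)$ *extends holomorphically along* a complex line $L$ meeting $B$ if on $L\cap bB$ it agrees with a function continuous on $L\cap\overline B$ and holomorphic on $L\cap B$. A family of complex lines is a *test family* if every $f\in C^\infty(bB)$ that extends holomorphically along those members which meet $B$ extends holomorphically through $B$. We write $\mathcal L(a)$ for the family of complex lines through $a$, and $\Lambda(a,b)$ for the complex line joining $a$ and $b$.

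**QUESTION 1.1** *When is $\mathcal L(a)\cup\mathcal L(b)$ a test family?*

**EXAMPLE 1.1** [G3] Infinite smoothness is essential here. The function $w^{k+2}/\overline w$, set equal to $0$ where $w=0$, belongs to $C^k(bB)$. It extends holomorphically along all complex lines meeting $\Delta\times\{0\}$, but not through $B$.

Our purpose is to give a simple proof of the following answer.

**THEOREM 1.1** *Let $a,b\in\mathbb C^2$, $a\ne b$. Then $\mathcal L(a)\cup\mathcal L(b)$ is a test family if and only if $\Lambda(a,b)$ meets $B$ and $\langle a|b\rangle\neq1$.*

**REMARK** This contains all four parts of Globevnik's theorem [G3, Theorem 1.2]. If one of the points is in $B$, it says that the family is a test family exactly when $\langle a|b\rangle\ne1$, which is (A1) and (A2) there. If neither point is in $B$ and $\Lambda(a,b)$ meets $B$, then $\langle a|b\rangle\neq 1$ automatically (see Section 2), which gives (B1). Part (B2) is the case where $\Lambda(a,b)$ misses $\overline B$. The tangent case was left open in [G3], and the counterexample for it is due to Baracco and Pinton [BP].

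The proof in [G3] uses Fourier series to pass to a problem about two families of circles in $\Delta$. Three configurations of circles arise, two of which are covered by [G2]. Following Tumanov [T], each is handled by lifting the circles to semiquadrics in $\mathbb C^2$, gluing the extensions to a CR function, and applying the Lewy–Rossi argument and Liouville's theorem. The later treatment in [G4], which allows poles, takes the same route. Agranovsky [A] proved the theorem for real analytic functions and $a,b\in\overline B$. Baracco [B] used the edge of the wedge theorem to treat continuous functions and three noncollinear points of $B$. For $L^p$ versions of the problem about circles see Lawrence [La].

We keep the Fourier reduction, which comes from [G1, G3] and is also used in [A]. What is new is the solution of the one variable problem. For $\alpha\in\mathbb R$ let $\mathcal C_\alpha$ be the family of circles bounding the nonempty discs
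$$
\{z\in\mathbb C:\ |z|^2+\lambda^2|z-\alpha|^2<1\},\qquad \lambda>0. \tag{1.1}
$$
These circles lie in $\Delta$, except that for $|\alpha|=1$ they touch $b\Delta$ at $\alpha$. This single point does not affect the integrals below.

**THEOREM 1.2** *Let $\alpha,\beta\in\mathbb R$, $\alpha\neq\beta$, $\alpha\beta\ne1$. Let $\varphi$ be a bounded continuous function on $\Delta$ such that*
$$
\int_\Gamma \varphi(z)z^j\,dz=0\qquad(\Gamma\in\mathcal C_\alpha\cup\mathcal C_\beta,\ \ j=0,1,2,\dots).
$$
*Then $\varphi$ is holomorphic on $\Delta$.*

For $|\alpha|<1$ the circles of $\mathcal C_\alpha$ are those with hyperbolic center $\alpha$. So, after an automorphism of $\Delta$, this also gives [G3, Theorem 1.3], with boundedness in place of continuity on $\overline\Delta$.

The idea is as follows. The two families are the level curves of two functions $u,v$, and the hypothesis says that $\partial\varphi/\partial\overline z$ annihilates $\mathbb C[z,u]+\mathbb C[z,v]$. This sum turns out to be an *algebra*, so the Weierstrass theorem applies to it. Proving Morera type theorems through the weak Cauchy–Riemann equation is classical, see [Z]. We have not seen this algebra used before.

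## 2. Normalizing the points, and the counterexamples

On $\mathbb C^3$ consider the form $[X,Y]=-X_0\overline Y_0+X_1\overline Y_1+X_2\overline Y_2$. Represent $Z\in\mathbb C^2$ by the nonzero multiples of $(1,Z)$, so that $B$ corresponds to the negative vectors. A linear map preserving the form induces a projective map which is biholomorphic near $\overline B$, preserves $B$, and takes complex lines to complex lines. Such an automorphism of $B$ therefore preserves test families.

**LEMMA 2.1** *If $\Lambda(a,b)$ meets $B$, then one of these automorphisms takes $a,b$ to $(\alpha,0),(\beta,0)$, where $\alpha,\beta$ are real and distinct. Moreover, $\alpha\beta=1$ if and only if $\langle a|b\rangle=1$.*

**Proof.** Choose representatives $X,Y$ of $a,b$ with $[X,Y]$ real. Their complex span contains a negative vector, so the form has signature $(1,1)$ on it. Since the Gram matrix of $X,Y$ is real, the form is real and of signature $(1,1)$ on the real plane $E=\mathbb RX+\mathbb RY$.

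Choose $e_0\in E$ with $[e_0,e_0]=-1$ which is orthogonal to neither $X$ nor $Y$. This only excludes two lines in $E$. Complete it to an orthogonal basis $e_0,e_1,e_2$ of $\mathbb C^3$ with $e_1\in E$ and $[e_1,e_1]=[e_2,e_2]=1$. In this basis $X,Y$ are multiples of $(1,\alpha,0),(1,\beta,0)$ with $\alpha,\beta$ real. Finally, $[X,Y]$ is a nonzero multiple both of $\langle a|b\rangle-1$ and of $\alpha\beta-1$. ∎

We now dispose of the "only if" part of Theorem 1.1. The examples are those of [G3], [KM] and [BP], rewritten.

*Suppose that $\Lambda(a,b)$ meets $B$ and $\langle a|b\rangle=1$.* Normalize by Lemma 2.1. Since $\alpha\beta=1$ and $\alpha\ne\beta$, we may assume that $|\alpha|<1$. In particular, one of the points lies in $B$. On $bB$ we have
$$
|Z-b|^2=1+\beta^2-2\beta x=\beta^2(1+\alpha^2-2\alpha x)=\beta^2|Z-a|^2 .
$$
Hence the real analytic function $f=|w|^2/|Z-a|^2=\beta^2|w|^2/|Z-b|^2$ is constant on $L\cap bB$ for every $L\in\mathcal L(a)\cup\mathcal L(b)$. Being real and nonconstant, it does not extend holomorphically through $B$.

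*Suppose that $\Lambda(a,b)$ misses $B$.* After a unitary map, $\Lambda(a,b)=\{z=\mu\}$ with $\mu\geq1$. Put
$$
f(Z)=g(z)\,\frac{(1-\langle Z|a\rangle)(1-\langle Z|b\rangle)}{\overline z-\mu}, \tag{2.1}
$$
where $g=1$ if $\mu>1$, and $g(z)=\exp(-(1-z)^{-1/2})$ if $\mu=1$. In the second case $|g(z)|\le\exp(-|2-2z|^{-1/2})$ for $x<1$, so all derivatives of (2.1) tend to $0$ as $Z\to(1,0)$ in $\overline B$, and we set $g(1)=f(1,0)=0$. In both cases $f\in C^\infty(bB)$.

A line through $a$ that meets $B$ has the form $Z=a+\tau e$, where $e=(1,c)$ and $\tau=z-\mu$. On $bB$ we have $1-\langle Z|a\rangle=\langle Z|Z-a\rangle=\overline\tau\langle Z|e\rangle$. So on this line the boundary values of $f$ are those of the holomorphic function $g(z)\langle Z|e\rangle(1-\langle Z|b\rangle)$. The same argument applies to $b$.

Since (2.1) is holomorphic in $w$, a holomorphic extension of $f$ through $B$ would equal (2.1) on every disc $B\cap\{z=\text{const}\}$. But (2.1) is not holomorphic on $B$, so there is no such extension.

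## 3. Reduction to one variable

For the "if" part we may assume, by Lemma 2.1, that $a=(\alpha,0)$ and $b=(\beta,0)$ with $\alpha,\beta$ as in Theorem 1.2. Let $f\in C^\infty(bB)$ extend holomorphically along the lines of $\mathcal L(a)\cup\mathcal L(b)$ that meet $B$. For $n\in\mathbb Z$ put
$$
f_n(z,w)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}f(z,e^{i\theta}w)\,d\theta\qquad((z,w)\in bB).
$$
Two integrations by parts give $\max|f_n|=O(n^{-2})$, so $f=\sum f_n$ uniformly on $bB$. Since $f_n(z,e^{i\theta}w)=e^{in\theta}f_n(z,w)$, we have
$$
f_n(z,w)=w^nc_n(z)\qquad((z,w)\in bB,\ w\neq0),
$$
where $c_n$ is continuous on $\Delta$.

**LEMMA 3.1** *Each $c_n$ is bounded. If $n<0$, then $c_n(z)\to0$ as $|z|\to1$.*

We postpone the proof to Section 4 and first deduce Theorem 1.1 from this lemma and Theorem 1.2.

Let $\Gamma\in\mathcal C_\alpha$ bound the disc (1.1). For every $\theta$, the line $w=e^{i\theta}\lambda(z-\alpha)$ passes through $a$ and meets $B$ exactly over this disc. By Cauchy's theorem, for every polynomial $p$,
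$$
\int_\Gamma f\bigl(z,e^{i\theta}\lambda(z-\alpha)\bigr)p(z)\,dz=0 .
$$
Multiplying by $e^{-in\theta}$ and integrating in $\theta$, we get
$$
\int_\Gamma (z-\alpha)^nc_n(z)p(z)\,dz=0 .
$$
Take $p(z)=z^j(z-\alpha)^{|n|-n}(z-\beta)^{|n|}$, and then repeat the argument with $\alpha$ and $\beta$ interchanged. It follows that the bounded function
$$
\varphi(z)=(z-\alpha)^{|n|}(z-\beta)^{|n|}c_n(z)
$$
satisfies the hypothesis of Theorem 1.2. So $c_n$ is holomorphic on $\Delta\setminus\{\alpha,\beta\}$ and, being continuous, on $\Delta$.

For $n<0$, Lemma 3.1 and the maximum principle give $c_n=0$. For $n\ge0$, the holomorphic function $w^nc_n(z)$ on $B$ extends continuously to $\overline B$ with boundary values $f_n$. Indeed, for $n>0$ this holds because $c_n$ is bounded, and for $n=0$ because $c_0(z)=f_0(z,\sqrt{1-|z|^2})$. By the maximum principle, $\sum_{n\geq0}w^nc_n(z)$ converges uniformly on $\overline B$. Its sum is a holomorphic extension of $f$, and Theorem 1.1 follows.

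## 4. Proof of Lemma 3.1

For $n\le0$ both claims follow from $|c_n(z)|\le(1-|z|^2)^{|n|/2}\max|f|$. Let $n>0$ and extend $f$ to a smooth function on $\mathbb C^2$. Taylor's formula in $w,\overline w$ gives
$$
f(z,w)=\sum_{j+k<n}a_{jk}(z)w^j\overline w^k+O(|w|^n),
$$
uniformly on $bB$. The terms of the sum have $j-k\neq n$, so they contribute nothing to $f_n$. Thus $|f_n|\le C|w|^n$, that is, $|c_n|\le C$. ∎

## 5. Proof of Theorem 1.2

We use three standard facts.

- *The coarea formula:* for a smooth real function $u$ on $\Delta$ we have $\int_\Delta G|\nabla u|\,dA=\int_{\mathbb R}\bigl(\int_{\{u=t\}}G\,ds\bigr)dt$, whenever the Borel function $G$ is nonnegative or $G|\nabla u|$ is integrable.
- *The Weierstrass theorem:* a smooth function on $\mathbb R^3$ can be approximated by polynomials, together with its first derivatives, uniformly on any cube.
- *Weyl's lemma:* a continuous function $\varphi$ on $\Delta$ is holomorphic if $\int_\Delta\varphi\,\psi_{\overline z}\,dA=0$ for all $\psi\in C_c^\infty(\Delta)$.

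For a smooth function $g$ on $\Delta$ with integrable gradient write
$$
I(g)=\int_\Delta\varphi\,\frac{\partial g}{\partial\overline z}\,dA .
$$
We must show that $I$ vanishes on $C_c^\infty(\Delta)$. On $\Delta$ put
$$
D_\alpha=1+\alpha^2-2\alpha x=|z-\alpha|^2+1-|z|^2,\qquad
u=\frac{1-|z|^2}{D_\alpha},\qquad v=\frac{1-|z|^2}{D_\beta},
$$
with $D_\beta$ defined like $D_\alpha$. Note that $0<u,v\le1$. Let $\mathcal A$ be the complex linear span of the functions $z^ju^k$ and $z^jv^k$, $j,k\geq0$.

**Step 1.** *The functions in $\mathcal A$ are bounded and have integrable gradients, and $I$ vanishes on $\mathcal A$.*

We have $u=1$ only at $z=\alpha$. For $0<t<1$, the equation $u=t$ is equivalent to each of
$$
|z|^2+\frac t{1-t}|z-\alpha|^2=1,\qquad\quad |z-t\alpha|^2=(1-t)(1-t\alpha^2).
$$
So the level sets of $u$ with more than one point are the circles of $\mathcal C_\alpha$, intersected with $\Delta$, and the circle $u=t$ has center $t\alpha$. Their lengths are at most $2\pi$, so $\int_\Delta|\nabla u|\,dA\le2\pi$ by the coarea formula.

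Differentiating $uD_\alpha=1-z\overline z$ gives $u_{\overline z}=-(z-\alpha u)/D_\alpha$. Thus on the circle $u=t$ the number $u_{\overline z}$ is a negative multiple of the outer unit normal $\nu$. Since $|\nabla u|=2|u_{\overline z}|$ and $dz=i\nu\,ds$, we get $u_{\overline z}\,ds/|\nabla u|=\frac i2\,dz$ there. For $k\geq1$ the coarea formula and the hypothesis now give
$$
I(z^ju^k)=\int_\Delta\varphi\,z^jku^{k-1}u_{\overline z}\,dA
=\frac i2\int_0^1kt^{k-1}\Bigl(\int_{\{u=t\}}\varphi\,z^j\,dz\Bigr)dt=0 .
$$
Clearly $I(z^j)=0$. The same reasoning applies to $v$.

**Step 2.** *$\mathcal A$ is an algebra, and it contains $h$, $xh$ and $yh$, where $h=(1-|z|^2)/(D_\alpha D_\beta)>0$.*

We have
$$
u=(1+\beta^2)h-2\beta\,xh,\qquad v=(1+\alpha^2)h-2\alpha\,xh .
$$
The determinant of this system is $2(\beta-\alpha)(1-\alpha\beta)\neq0$. So $h$ and $xh$ are linear combinations of $u$ and $v$ with constant coefficients. They belong to $\mathcal A$, and so does $yh=i(xh-zh)$.

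Since $\overline z=2x-z$, we obtain the key identity
$$
uv=(1-|z|^2)h=(1+z^2)\,h-2z\cdot xh=p(z)\,u+q(z)\,v \tag{5.1}
$$
for some polynomials $p,q$. Hence $u^kv^l=p\,u^kv^{l-1}+q\,u^{k-1}v^l$ for $k,l\ge1$. By induction on $k+l$, every monomial $z^ju^kv^l$ lies in $\mathcal A$. So $\mathcal A$ is an algebra.

**Step 3.** *$I(\psi)=0$ for every $\psi\in C_c^\infty(\Delta)$.*

By Steps 1 and 2, the map $H=(h,xh,yh):\Delta\to\mathbb R^3$ is bounded, its derivative is integrable, and $I(P\circ H)=0$ for every polynomial $P$ on $\mathbb R^3$.

Extend $\psi$ by zero to $\mathbb C$. Choose $\varepsilon>0$ with $h\geq2\varepsilon$ on the support of $\psi$, and choose $\chi\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. The function
$$
\Psi(r,\xi,\eta)=\chi(r)\,\psi\Bigl(\frac{\xi+i\eta}r\Bigr),
$$
taken to be $0$ for $r\le0$, is smooth on $\mathbb R^3$ and satisfies $\Psi\circ H=\psi$. Let $Q$ be a cube containing $H(\Delta)$. For every polynomial $P$ the chain rule gives
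$$
|I(\psi)|=\bigl|I\bigl((\Psi-P)\circ H\bigr)\bigr|\le\sup_\Delta|\varphi|\cdot\sup_Q|\nabla(\Psi-P)|\cdot\int_\Delta|\nabla H|\,dA .
$$
By the Weierstrass theorem the right side can be made arbitrarily small, so $I(\psi)=0$.

By Weyl's lemma, $\varphi$ is holomorphic. This proves Theorem 1.2, and with it Theorem 1.1. ∎

## 6. Concluding remarks

Infinite smoothness was used only to make all the $c_n$ bounded. For the function in Example 1.1 we have $c_{k+3}=1/(1-|z|^2)$. Boundedness cannot be dropped from Theorem 1.2, as is shown for $|\alpha|,|\beta|<1$ by Agranovsky's example $(z-\alpha)(z-\beta)/(1-|z|^2)$, recorded in [G4].

The conditions $a\neq b$ and $\langle a|b\rangle\neq1$ enter the proof of sufficiency through the two factors of the determinant in Step 2. Both the Fourier reduction and (5.1) are special to the ball, so the argument leaves open the question about general domains posed in [G3, Section 10].
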